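\documentclass[11pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Mod}{mod}

\title[Differentials with bounded trajectories]{Quadratic differentials with bounded trajectories on non-parabolic Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every non-parabolic Riemann surface $X$, the integrable holomorphic quadratic differentials whose horizontal trajectories have uniformly bounded lengths are dense in the $L^1$-norm. This strengthens \v Sari\'c's characterization of parabolic surfaces, which provides one differential with almost every horizontal trajectory a cross-cut. We also find on $X$ a single differential with bounded trajectories in every direction but one, and show that the exception cannot be removed. For a class of surfaces that includes all $X$ of finite genus, a dense set of differentials has bounded trajectories in all but countably many directions. The proofs use a surgery on measured foliations, harmonic maps to trees, and an extremal problem that combines moduli with capacity.
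\end{abstract}

\maketitle

\section{Introduction}

A Riemann surface $X=\HH/\Gamma$ is called {\it parabolic}, written $X\in O_G$, when it carries no Green's function. Equivalently, the Brownian motion on $X$ is recurrent, or the hyperbolic geodesic flow is ergodic (see \cite{AhlforsSario}, \cite{Sullivan}).

Parabolicity is also detected by the Banach space $A(X)$ of holomorphic quadratic differentials with $\|\varphi\|=\int_X|\varphi|<\infty$. A trajectory of $\varphi$ is a {\it cross-cut} if both of its rays leave every compact set. Marden and Strebel (\cite{MardenStrebel}, \cite[Theorem 24.4]{Strebel}) showed that the cross-cuts have zero area when $X\in O_G$. \v Sari\'c \cite[Theorems 1.1 and 4.2]{Saric} proved the converse: if $X\notin O_G$, then there exists a non-zero $\varphi\in A(X)$ such that almost every horizontal trajectory of $\varphi$ is a cross-cut. This criterion was applied to the type problem in \cite{Saric}, \cite{Saric-ft} and by Bordenave, Dong and \v Sari\'c \cite{BDS}. Differentials with cross-cuts also appear in \v Sari\'c and Shima \cite{SaricShima}, as an obstruction to approximation by Jenkins--Strebel differentials.

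The converse concerns one differential, one direction and almost every trajectory. We strengthen it in each of these respects. No assumption is made on $\Gamma$.

For $\varphi\neq0$ and $\theta\in[0,\pi)$, the {\it $\theta$-trajectories} of $\varphi$ are the horizontal trajectories of $e^{-2i\theta}\varphi$. Let $L_\theta(\varphi)$ be the supremum of their $|\varphi|^{1/2}$-lengths, where a closed trajectory is given infinite length. If $L_\theta(\varphi)<\infty$, then {\it every} $\theta$-trajectory that does not end at a zero is a cross-cut. Our main result is the following (see Theorem \ref{thm:main}).

\begin{thm}\label{thm:A}
If $X\notin O_G$, then the differentials $\varphi$ with $L_0(\varphi)<\infty$ are dense in $A(X)$.
\end{thm}

The type of $X$ can therefore be read from any ball of $A(X)$. Moreover, recurrence of almost all trajectories can be replaced by the existence of long ones.

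\begin{cor}\label{cor:A}
Let $A(X)\neq\{0\}$. Then $X\in O_G$ if and only if $L_0(\varphi)=\infty$ for all $\varphi$ in some non-empty open subset of $A(X)$.
\end{cor}

Next we consider all directions at once (see Theorems \ref{thm:one} and \ref{thm:positive}).

\begin{thm}\label{thm:B}
Let $X\notin O_G$.
\begin{enumerate}
\item There is a non-zero $\varphi\in A(X)$ with $L_\theta(\varphi)\leq1/\sin\theta$ for all $0<\theta<\pi$.
\item For a dense set of $\varphi\in A(X)$, the cross-cuts have positive area in every direction, with at most one exception.
\end{enumerate}
\end{thm}

On many surfaces we obtain density, bounded lengths and nearly all directions simultaneously. A surface $X\notin O_G$ is {\it regular} if its Green's function tends to zero at infinity. Let $X(R)$ be the hyperbolic ball of radius $R$ about a fixed point, and consider the following condition on its hyperbolic area (compare Sullivan \cite{Sullivan}):
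\begin{equation}\label{eq:growth}
\liminf_{R\to\infty}e^{-R}\area X(R)=0 .
\end{equation}
We prove (see Theorem \ref{thm:countable})

\begin{thm}\label{thm:C}
Let $X\notin O_G$. Assume that $X$ has finite genus, or that $X$ is regular and satisfies \eqref{eq:growth}. Then, for a dense set of $\varphi\in A(X)$, we have $L_\theta(\varphi)<\infty$ for all but countably many $\theta$.
\end{thm}

This applies to all non-parabolic plane domains, and to the $\mathbb{Z}^d$-covers of compact surfaces with $d\geq3$. We do not know whether Theorem \ref{thm:C} holds for every non-parabolic surface.

A Cantor tree surface from \cite{Saric} marks the limits of these results. It shows that ``dense'' cannot be replaced by ``residual'' in any of them, and that the exceptional direction in Theorem \ref{thm:B}(1) is necessary (see Theorem \ref{thm:cantor}).

\begin{thm}\label{thm:D}
There is a planar surface $X_C\notin O_G$ with the following properties.
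\begin{enumerate}
\item For a residual set of $\varphi\in A(X_C)$, the cross-cuts have zero area in every direction.
\item If the cross-cuts of $\varphi\in A(X_C)$ have positive area in some direction, then $\varphi$ has infinitely many cylinders of closed trajectories, counting all directions.
\end{enumerate}
\end{thm}

As in \cite{Saric}, we first build a partial measured foliation and then replace it by a holomorphic differential. The new difficulty is to stay close to a prescribed differential, all of whose trajectories may be recurrent. We begin by opening a small exit to infinity, which is done by adding a capacity term to the classical height problem for annuli \cite[\S21]{Strebel}. We then cut and reglue the horizontal foliation so that every leaf reaches an exit. This uses closed transversals in the manner of Novikov \cite{Novikov}, and Keane's minimality argument \cite{Keane}. Finally we straighten the new foliation with a harmonic map to a tree, following Wolf's approach \cite{Wolf} to the Hubbard--Masur theorem. Discarding a small set of leaves before the straightening gives the bound on the lengths.

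\section{Trajectories and nearly horizontal foliations}\label{sec:prelim}

Let $0\neq\varphi\in A(X)$, and let $X^*$ be the complement of its zeros. We write $x+iy$ for a natural parameter. Lengths and areas refer to the flat metric unless stated otherwise. A trajectory is {\it recurrent} if it is closed, or if each of its rays accumulates at all of its points. We use the following facts (see \cite[\S\S13, 14, 24]{Strebel}).

\begin{enumerate}
\item[(T1)] In each direction, almost every point lies on a recurrent trajectory or on a cross-cut.
\item[(T2)] Only countably many directions contain a closed trajectory or a saddle connection, because each homotopy class accounts for at most one direction.
\item[(T3)] In the universal cover, a curve that avoids the zeros and is transverse to the vertical foliation meets each vertical trajectory at most once. A closed curve in $X^*$ transverse to the vertical foliation minimizes $\int|dx|$ in its free homotopy class on $X$.
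\end{enumerate}

Let $D$ denote the Dirichlet integral, and also its bilinear form. If $X\notin O_G$, then for each compact $K\subset X$ we have, with respect to any fixed smooth area form,
\begin{equation}\label{eq:hardy}
\int_K\zeta^2\leq c_KD(\zeta),\qquad \zeta\in C_c^\infty(X).
\end{equation}
The completion $D_0(X)$ of $C_c^\infty(X)$ in the Dirichlet norm is then a Hilbert space of functions. It is closed under truncation, and its non-negative elements are limits of non-negative test functions. It contains $\min(g,1)$, where $g$ is a Green's function, and it does not contain the constant $1$ (see \cite[Chapter III]{SarioNakai}).

From now on $0<\eps<10^{-3}$. The following is a variant of the partial measured foliations of \cite{Saric}. The {\it width} of a curve $\ell$ is $w(\ell)=\int_\ell|dx|$.

\begin{definition}
Let $\|\varphi\|=1$. An $\eps$-foliation of $\varphi$ is a measurable family $\F$ of disjoint simple piecewise smooth curves in $X^*$, called leaves, together with a finite measure $m$ on $\F$. We require that the leaves are transverse to the vertical foliation, that
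\begin{equation}\label{eq:upper}
\int_\F\#(\ell\cap c)\,dm(\ell)\leq\int_c\big((1+\eps)|dy|+\eps|dx|\big)
\end{equation}
for every smooth arc $c$, and that
\begin{equation}\label{eq:lower}
\int_\F w\,dm\geq1-\eps .
\end{equation}
\end{definition}

Our $\eps$-foliations come from the following {\it regluing}. Let $B\subset X^*$ be a compact smooth one-dimensional submanifold transverse to the horizontal foliation. Its components $B_j$ are arcs or circles. Denote by $S(B)$ the union of the horizontal trajectories that meet $B$. Parametrize $B$ by $s$ with $|ds|=|dy|$, and write $|\cdot|$ for the corresponding measure. Moving horizontally for time $|t|\leq\delta$, with $\delta$ small, gives an embedded collar of $B$ with positively oriented coordinates $(t,s)$. Each $B_j$ has a positive {\it side} $t=\delta$ and a negative side $t=-\delta$.

Follow the horizontal ray that leaves the collar from a point of a side. By (T1), for almost every point the ray either returns to a side, or leaves every compact set without meeting the collar again. We call the resulting arc or ray a {\it returning} or an {\it escaping piece}. The returning pieces form countably many open bands of parallel arcs. The {\it type} of a piece is the unordered list of the sides containing its endpoints. There are finitely many types.

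Fix a small $\eta>0$ and retain exactly the fraction $1-\eta$ of the transverse measure of each type. For a returning type we retain finitely many disjoint closed sub-bands, and for an escaping type any measurable subset. On either side of $B_j$, the endpoints of the retained pieces form a set $Z$ of measure $(1-\eta)|B_j|$. Give a point $s\in Z$ the {\it label} $\lambda=|Z\cap[0,s]|$. Up to null sets, this identifies $Z$ with an interval or a circle of length $(1-\eta)|B_j|$.

Now join the label $\lambda$ on the negative side to the label $\lambda+\tau$ on the positive side by a segment that is straight in the coordinates $(t,s)$. Here $\tau=0$ on arcs. On circles $\tau\geq0$ is small, and the segments are drawn in the universal cover of the collar. The segments and the retained pieces fit together into disjoint curves with an invariant transverse measure. A null set of curves is discarded.

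\begin{lem}\label{lem:reglue}
If first $\delta$, and then $\eta$ and $\tau$, are small enough, the reglued curves are transverse to the vertical foliation and their transverse measure satisfies \eqref{eq:upper}. The retained pieces cover $S(B)$ up to a set of area less than $\eps/3$.
\end{lem}

\begin{proof}
Outside the collar the curves are horizontal and their transverse measure is at most $|dy|$. On each side we have $0\leq s-\lambda\leq\eta|B|$. Hence the new segments have slope
$$
|ds/dt|\leq\kappa:=(2\eta|B|+\tau)/(2\delta).
$$
For each $t$, the $s$-distance between two segments is at least the difference of their labels. So the transverse measure in the collar is at most $|ds|+\kappa|dt|$. We also have $|ds|=|dy|$ and $\pm dx=dt+b(s)\,ds$, where $b$ is a bounded function depending only on $B$. The first assertion follows when $\kappa$ is small.

The collar has area $2\delta|B|$, and the pieces fill almost all of the rest of $S(B)$. Their length is therefore an integrable function of their endpoints. Thus the area of the discarded pieces tends to zero with $\eta$.
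\end{proof}

If each reglued curve is closed or is a properly embedded line, then it meets $B$ finitely often. Selecting one intersection point on each curve turns the transverse measure into a finite measure $m$ on the set of curves.

\section{Straightening foliations by properly embedded lines}

This section is devoted to the following statement.

\begin{thm}\label{thm:straight}
Let $X\notin O_G$ and $\|\varphi\|=1$. Assume that $\varphi$ has an $\eps$-foliation $\F$ whose leaves are lines properly embedded in $X$. Then there is $\psi\in A(X)$ with $\|\psi-\varphi\|\leq9\sqrt\eps$ and $L_0(\psi)<\infty$.
\end{thm}

We recall what is needed about maps to trees. Let $T$ be a complete $\mathbb{R}$-tree with an isometric action of $\Gamma$. An equivariant Sobolev map $f:\HH\to T$ has a pull-back tensor $(\pi_{ij})$ on $X$. In a conformal coordinate $z$ its energy density is $\pi_{11}+\pi_{22}$, and the energy $E(f)$ is the integral of this density over $X$. We put
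$$
\Phi_f=(\pi_{22}-\pi_{11}+2i\pi_{12})\,dz^2 ,
$$
which is the negative of the Hopf differential. Let $X'\Subset X$ be a smoothly bounded domain.

\begin{enumerate}
\item[(H1)] Among the equivariant maps that agree with a given finite-energy map outside the preimage of $X'$, there is one of least energy. It is locally Lipschitz over $X'$ (Korevaar and Schoen \cite[\S\S2.2, 2.4, 2.7]{KS}).
\item[(H2)] The midpoint map $\bar f$ of $f$ and $f'$ satisfies $2E(\bar f)\leq E(f)+E(f')-\frac12D(d(f,f'))$ (see \cite[\S2.2]{KS}).
\item[(H3)] For the minimizer $f$ in (H1), the differential $\Phi_f$ is holomorphic on $X'$ and the energy density there is $|\Phi_f|$. Over $X'$, the map $f$ is constant on the horizontal arcs of $\Phi_f$ and isometric on its vertical arcs (see \cite{Wolf}, \cite{FarbWolf}, \cite{DDW}).
\end{enumerate}

\subsection{The dual trees}

Let $\G\subset\F$ be measurable. The lifts of its leaves are disjoint properly embedded lines in $\HH$. The measure of a set of lifts is obtained by counting the lifts of each leaf and integrating against $m$. Let $d_\G(p,q)$ be the measure of the lifts that separate $p$ from $q$. By \eqref{eq:upper}, this is a locally Lipschitz $\Gamma$-invariant pseudo-metric.

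Disjoint lines cannot split four points into pairs in two different ways, so $d_\G$ is $0$-hyperbolic. The associated metric space is connected, hence an $\mathbb{R}$-tree (see \cite[Chapter 2]{Chiswell}). Let $T_\G$ be its completion and $f_\G:\HH\to T_\G$ the projection. The interior points of every segment of $T_\G$ lie in $f_\G(\HH)$. By \eqref{eq:upper},
$$
|\partial_xf_\G|\leq\eps,\qquad|\partial_yf_\G|\leq1+\eps,\qquad E(f_\G)\leq1+3\eps .
$$
By (T3), a lift meets a vertical trajectory at most once. So $f_\G$ maps each vertical trajectory monotonically into a geodesic, and Fubini's theorem gives
\begin{equation}\label{eq:width}
\int_X|\partial_yf_\G|\,dx\,dy=\int_\G w\,dm .
\end{equation}
In particular, $w$ is integrable on $\F$.

Call an equivariant finite-energy map to $T_\G$ {\it admissible} if it agrees with $f_\G$ outside the preimage of a compact set. Let $I(\G)$ be the infimum of the energies of the admissible maps. If $\G'\subset\G$, there is an equivariant $1$-Lipschitz map $T_\G\to T_{\G'}$ taking $f_\G$ to $f_{\G'}$. Hence $I(\G')\leq I(\G)$.

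\begin{lem}\label{lem:greedy}
There are $K<\infty$ and $\G\subset\F$ such that $\int_\G w\,dm\geq1-2\eps$ and
\begin{equation}\label{eq:greedy}
I(\G)-I(\G\setminus\mathcal{S})\leq K\,m(\mathcal{S})
\end{equation}
for every measurable $\mathcal{S}\subset\G$.
\end{lem}

\begin{proof}
Put $J=I-Km$ and $\G_0=\F$. Choose $\G_{k+1}\subset\G_k$ such that $J(\G_{k+1})\leq J(\G_k)$ and $J(\G_{k+1})$ is within $2^{-k}$ of the infimum of $J$ over the measurable subsets of $\G_k$. Let $\G=\bigcap_k\G_k$. Since $I$ is monotone and $m$ is finite, $J(\G)\leq\lim_kJ(\G_k)$. Thus $\G$ minimizes $J$ among its own subsets, which is \eqref{eq:greedy}.

The inequality $J(\G)\leq J(\F)$ gives $m(\F\setminus\G)\leq I(\F)/K\leq2/K$. For large $K$, the integral of $w$ over $\F\setminus\G$ is therefore at most $\eps$.
\end{proof}

Fix such $K$ and $\G$.

\begin{lem}\label{lem:close}
If $f:\HH\to T_\G$ is admissible and $E(f)\leq1+3\eps$, then $\int_X|\Phi_f-\varphi|\leq9\sqrt\eps$.
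\end{lem}

\begin{proof}
Consider an oriented vertical trajectory in $\HH$ and the closure of its image under $f_\G$, which is an oriented interval in $T_\G$. For $p$ on the trajectory, let $\beta(p)$ be the signed distance from $f_\G(p)$ to the nearest-point projection of $f(p)$ on this interval. Then $\beta$ descends to the double cover of $X^*$ that orients the vertical foliation. We have $|\beta|\leq d(f,f_\G)$, so $\beta$ is integrable and is supported over a compact subset of $X$.

Along almost every trajectory $\beta$ is absolutely continuous, and its derivative satisfies
$$
\big|\beta'+|\partial_yf_\G|\big|\leq|\partial_yf| .
$$
For small times, the vertical flow is defined almost everywhere near the support of $\beta$ and preserves area. Hence $\int\beta'=0$. With \eqref{eq:width} this gives $\int_X|\partial_yf|\geq1-2\eps$.

Put $a=|\partial_xf|$, $b=|\partial_yf|$ and $r^2=a^2+(b-1)^2$. Then
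$$
\int_Xr^2=E(f)-2\int_Xb+1\leq8\eps .
$$
Since $|\pi_{12}|\leq ab$, we have $|\Phi_f/\varphi-1|\leq|b^2-1|+a^2+2ab\leq2\sqrt2\,r+2r^2$. By the Cauchy--Schwarz inequality, the integral is at most $8\sqrt\eps+16\eps\leq9\sqrt\eps$.
\end{proof}

\subsection{The lengths of the limiting trajectories}

\begin{proof}[Proof of Theorem \ref{thm:straight}]
Exhaust $X$ by smoothly bounded domains $X_n\Subset X$. Let $f_n$ be the minimizer in (H1) for $X_n$ and $f_\G$, and let $\psi_n=\Phi_{f_n}$. By Lemma \ref{lem:close} and Fatou's lemma, a subsequence of $\psi_n$ converges locally uniformly to some $\psi\in A(X)$ with $\|\psi-\varphi\|\leq9\sqrt\eps$. In particular $\psi\neq0$. We pass to this subsequence.

The energies $E(f_n)$ decrease to $I(\G)$. For $n<k$, the midpoint of $f_n$ and $f_k$ competes with $f_k$, so (H2) gives
$$
D(d(f_n,f_k))\leq2\big(E(f_n)-E(f_k)\big).
$$
The function $d(f_n,f_k)$ has compact support in $X$. By \eqref{eq:hardy}, the sequence $f_n$ is Cauchy in $L^2_{\mathrm{loc}}$. By (H3) it is locally equi-Lipschitz, so it converges locally uniformly to an equivariant map $f$. This map is constant on the horizontal arcs of $\psi$ and isometric on its vertical arcs.

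Let $R\subset\HH$ be a closed $\psi$-rectangle without zeros, with horizontal sides of length $l$ and vertical sides of length $a$. Then $\sigma=f(R)$ is a segment of length $a$. After a slight decrease of $a$, its endpoints have the form $f_\G(p)$ and $f_\G(q)$. The set $\mathcal{W}$ of lifts separating $p$ from $q$ has measure $a$. Up to a null set it depends only on $\sigma$.

Suppose that $R$ lies over a horizontal cylinder of $\psi$. Then some $\gamma\neq1$ in $\Gamma$ fixes $\sigma$ pointwise, and so preserves $\mathcal{W}$. But $\gamma$ has infinite order and acts freely on the lifts of each leaf, since the leaves are lines. A $\gamma$-invariant set of lifts therefore has measure $0$ or $\infty$. This contradiction shows that $\psi$ has no closed horizontal trajectories.

Consequently, every compact horizontal arc of $\psi$ is the middle line of a rectangle embedded in $X$. Let $R$ be a lift of such a rectangle. Let $\mathcal{S}$ be the set of leaves with a lift in $\mathcal{W}$, so that $m(\mathcal{S})\leq a$. The natural map $\rho:T_\G\to T_{\G\setminus\mathcal{S}}$ collapses $\sigma$ to a point.

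Let $R'$ be a compact subset of the interior of $R$. For large $n$, the set $R'$ lies in $\psi_n$-rectangles converging to $R$. Their images under $f_n$ are segments whose endpoints converge to those of $\sigma$, and $f_n(R')$ stays a definite distance from these endpoints. In a tree this forces $f_n(R')\subset\sigma$. Thus $\rho\circ f_n$ is constant on $R'$, and
$$
I(\G\setminus\mathcal{S})\leq E(\rho\circ f_n)\leq E(f_n)-\int_{R'}|\psi_n| .
$$
Let $n\to\infty$, and then let $R'$ exhaust the interior of $R$. By \eqref{eq:greedy} we get $la\leq Ka$. Hence $L_0(\psi)\leq K$.
\end{proof}

\section{Cross-cuts in all directions but one}

For a real function $u$ we have $\Phi_u=-(2\partial u)^2$ and $\int|\Phi_u|=D(u)$. If $u$ is harmonic and non-constant, then $u=\pm y+const$ in a natural parameter of $\Phi_u$. So $u$ changes monotonically, at the rate $\sin\theta$, along each $\theta$-trajectory. Such differentials were used in \cite{Saric-ft} for surfaces outside the class $O_{HD}$. The classical device of a two-sheeted cover makes them available on every non-parabolic surface.

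\begin{thm}\label{thm:one}
If $X\notin O_G$, there is a non-zero $\varphi\in A(X)$ with $L_\theta(\varphi)\leq1/\sin\theta$ for $0<\theta<\pi$.
\end{thm}

\begin{proof}
A planar non-parabolic surface carries a non-constant harmonic function $u$ with $|u|\leq\frac12$ and $D(u)<\infty$ (see \cite[Chapter IV]{AhlforsSario}). In this case take $\varphi=\Phi_u$.

Otherwise $X$ contains a non-separating simple closed curve $\alpha$. Gluing two copies of $X\setminus\alpha$ crosswise gives a connected unbranched double cover $\widehat X$, which is again non-parabolic. Let $u_0$ be a Lipschitz function on $\widehat X$ that is odd under the deck involution and equals $\frac12$ and $-\frac12$ on the two copies outside a compact set. The space $u_0+D_0(\widehat X)$ has a unique element $u$ of least Dirichlet integral. It is harmonic and odd, and $|u|\leq\frac12$.

If $u=0$, then $u_0$ and $|u_0|$ belong to $D_0(\widehat X)$. So does the constant $\frac12$, which is impossible. Hence $u$ is not constant, and $\Phi_u$ descends to a non-zero $\varphi\in A(X)$. Lifting the trajectories to $\widehat X$ gives the bound.
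\end{proof}

For approximation we need differentials that have this form only on a part of the surface.

\begin{definition}
Let $X\notin O_G$. A non-zero $\psi\in A(X)$ is called draining if there are a finite union $C$ of disjoint open horizontal cylinders of $\psi$, a number $h>0$, and a locally Lipschitz superharmonic function $u\in D_0(X)$ with $0\leq u\leq1$, such that
\begin{enumerate}
\item $\{u=1\}=\overline C$, and
\item on $W=X\setminus\overline C$, the function $u$ is harmonic and $\psi=\Phi_{hu}$.
\end{enumerate}
\end{definition}

\begin{lem}\label{lem:drain}
Let $\psi$ be draining and $0<\theta<\pi$. A $\theta$-ray that starts in $W$ in the direction of decreasing $u$ stays in $W$ and has length at most $h/\sin\theta$. The cross-cuts in the direction $\theta$ have positive area.
\end{lem}

\begin{proof}
While the ray is in $W=\{u<1\}$, the function $hu$ decreases at the rate $\sin\theta$. This proves the first claim, and shows that no $\theta$-trajectory meeting $W$ is recurrent. The open set $W$ is non-empty because $1\notin D_0(X)$. Now apply (T1).
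\end{proof}

\begin{prop}\label{prop:drain}
Let $X\notin O_G$. If almost every horizontal trajectory of a non-zero $\varphi\in A(X)$ is recurrent, then $\varphi$ is a limit in $A(X)$ of draining differentials.
\end{prop}

\begin{proof}
Assume $\|\varphi\|=1$. We first close up the trajectories by a rational approximation, in the spirit of Douady and Hubbard \cite{DH}. Let $B$ be a finite union of disjoint vertical segments with $\area S(B)>1-\eps/3$, and apply Lemma \ref{lem:reglue}. The escaping pieces have measure zero, and we discard them.

The regluing requires the two sides of each $B_j$ to carry equal retained measure. These are homogeneous linear equations, with integer coefficients, in the transverse measures of the finitely many retained sub-bands. After an arbitrarily small change of the sub-bands, we may assume that their transverse measures are integer multiples of one number $\omega>0$. The conclusions of the lemma persist.

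Divide the labels into intervals of length $\omega$. The bands and the collar segments match these intervals with one another. So the reglued curves are closed, and they form an $\eps$-foliation filling finitely many disjoint annuli $A_j\Subset X$, each of transverse measure $\omega$. The transverse coordinate on $A_j$ runs from $0$ to $\omega$, and by \eqref{eq:upper} its squared gradient is at most $1+3\eps$. By (T3), the leaves in $A_j$ have the same width $w_j>0$, which is the least width in their homotopy class. Therefore
\begin{equation}\label{eq:annuli}
\sum_j\frac{\omega^2}{\Mod A_j}\leq1+3\eps,\qquad\sum_j\omega w_j\geq1-\eps ,
\end{equation}
where the modulus of a cylinder is its height divided by its circumference.

For an open set $U$, put
$$
\capa U=\inf\{D(u):u\in D_0(X),\ u\geq1\text{ a.e. on }U\}.
$$
If this is finite, it is attained by a superharmonic function $u$ with $0\leq u\leq1$ that is harmonic off $\overline U$. Choose $h>0$ with $h^2\capa(\bigcup_jA_j)\leq\eps$. We minimize
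$$
Q=\sum_j\frac{\omega^2}{\Mod C_j}+h^2\capa\Big(\bigcup_jC_j\Big)
$$
over all systems of disjoint open annuli $C_j$ homotopic to the $A_j$. The infimum is at most $1+4\eps$.

By the length-area inequality, $\Mod C_j\leq w_j^{-2}$. Hence the class of $A_j$ is neither trivial nor that of a puncture. Along a minimizing sequence the moduli are also bounded below. So the core curves have bounded hyperbolic lengths, and they stay in a compact set. The conformal parametrizations of the annuli therefore subconverge locally uniformly. The limits are homotopically non-trivial, hence injective. Every compact subset of a limiting annulus lies in the approximating annuli from some index on. It follows that the limiting annuli $C_j$ are disjoint, and that a weak limit in $D_0(X)$ of the extremal functions equals $1$ a.e. on $C=\bigcup_jC_j$. Thus the $C_j$ minimize $Q$.

Let $u$ be the extremal function for $\capa C$. Let $v_j$ be the harmonic function on $C_j$ with boundary values $0$ and $\omega$, so that $D(v_j)=\omega^2/\Mod C_j$. Put
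$$
\psi=\sum_j\mathbf{1}_{C_j}\Phi_{v_j}+\Phi_{hu}.
$$
Since $\nabla u=0$ on $C$, the summands live on disjoint sets and $\int|\psi|=Q\leq1+4\eps$.

Let $F_t$ be the flow of a smooth vector field $V$ with compact support. The quantity
$$
\sum_jD(v_j\circ F_t^{-1})+h^2D(u\circ F_t^{-1})
$$
is at least the value of $Q$ on the annuli $F_t(C_j)$, with equality at $t=0$. So its derivative at $t=0$ vanishes. This derivative is a non-zero multiple of $\operatorname{Re}\int\psi\,\bar\partial V$. By Weyl's lemma, $\psi$ is holomorphic.

Each $C_j$ is a horizontal cylinder of $\psi$ of height $\omega$, and each of its closed trajectories has $\varphi$-width at least $w_j$. Integration over the heights and \eqref{eq:annuli} give
$$
\int_X\big|\operatorname{Re}\big(\sqrt\varphi\,\overline{\sqrt\psi}\,\big)\big|\geq1-\eps,
\qquad\text{and so}\qquad
\int_X\min_\pm\big|\sqrt\varphi\pm\sqrt\psi\,\big|^2\leq6\eps .
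$$
The Cauchy--Schwarz inequality yields $\|\varphi-\psi\|\leq5\sqrt\eps$. In particular $\psi\neq0$.

Finally, $h^2|\nabla u|^2\leq|\psi|$, so $u$ is locally Lipschitz and equals $1$ on $\overline C$. Off $\overline C$, the function $u$ is harmonic and $\psi=\Phi_{hu}$. If $u=1$ at a point outside $\overline C$, the maximum principle would make $\psi$ vanish on an open set. Hence $\psi$ is draining.
\end{proof}

\begin{thm}\label{thm:positive}
Let $X\notin O_G$. For a dense set of $\varphi\in A(X)$, the cross-cuts have positive area in every direction, with at most one exception.
\end{thm}

\begin{proof}
Let $\varphi\neq0$. If its cross-cuts have positive area in all directions, there is nothing to prove. Otherwise, by (T1), some $e^{-2i\theta}\varphi$ satisfies the hypothesis of Proposition \ref{prop:drain}. Approximate it by draining differentials, apply Lemma \ref{lem:drain}, and rotate back.
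\end{proof}

\section{Approximations by differentials with bounded trajectories}

We now connect the recurrent trajectories to the cross-cuts. A {\it closed transversal} for the direction $\theta$ is a smooth immersed closed curve in $X^*$ transverse to the $\theta$-trajectories. Let $\Omega_\theta$ be the union of the $\theta$-trajectories that meet a closed transversal. It is an open subset of $X^*$.

Suppose that a $\theta$-arc and a transverse arc cross twice with the same orientation. The two subarcs between the crossings form a loop. Tilting the $\theta$-arc slightly turns this loop into a closed transversal that meets the $\theta$-arc. In particular, $\Omega_\theta$ contains every recurrent $\theta$-trajectory that is not closed.

\begin{lem}\label{lem:novikov}
Assume that the cross-cuts of $\varphi$ have positive area in every direction, with at most one exception. Then, for all but countably many $\theta$,
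\begin{enumerate}
\item[(a)] every recurrent $\theta$-trajectory lies in $\Omega_\theta$, and
\item[(b)] every component of $\Omega_\theta$ meets the cross-cuts of direction $\theta$ in positive area.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from (T2). Call $\theta$ {\it bad} if it is not the exceptional direction and some component $N_\theta$ of $\Omega_\theta$ violates (b). Then almost every point of $N_\theta$ lies on a recurrent $\theta$-trajectory, and $N_\theta\neq X^*$.

As $X^*$ is connected, $N_\theta$ has a boundary point in $X^*$. In a small box about this point, $N_\theta$ is a union of open strips of direction $\theta$, and one of them has an edge inside the box. This edge lies in $\partial N_\theta$, so it misses $\Omega_\theta$. We can therefore choose a closed square $Q_\theta$ whose interior lies in $N_\theta$, and which has an open side $\sigma_\theta$ of direction $\theta$ disjoint from $\Omega_\theta$. We choose the squares in the charts of a fixed countable atlas of natural parameters.

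Let $\theta'\neq\theta$ be another bad direction. No recurrent $\theta'$-trajectory crosses $\sigma_\theta$. Indeed, such a trajectory would be closed, or would cross $\sigma_\theta$ twice with the same orientation. In either case a closed transversal for $\theta$ would meet $\sigma_\theta$. The $\theta'$-trajectories crossing $\sigma_\theta$ fill a neighborhood of $\sigma_\theta$. Hence
\begin{equation}\label{eq:disjoint}
\sigma_\theta\cap N_{\theta'}=\emptyset\qquad\text{for all distinct bad }\theta,\theta'.
\end{equation}

Suppose there are uncountably many bad directions. Then some marked square $(Q_\theta,\sigma_\theta)$ is a limit of others in the same chart. If $(Q_{\theta'},\sigma_{\theta'})$ is close to it, the two marked sides nearly coincide but are not parallel, and the squares lie on the same side of them. So one of the marked sides enters the interior of the other square. This contradicts \eqref{eq:disjoint}.
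\end{proof}

\begin{lem}\label{lem:twist}
Let $\|\varphi\|=1$, and assume that {\rm(a)} and {\rm(b)} hold for $\theta=0$. Then, for every $\eps$, the differential $\varphi$ has an $\eps$-foliation whose leaves are properly embedded lines.
\end{lem}

\begin{proof}
The horizontal trajectories meeting a given closed transversal form a connected open set. Each component of $\Omega_0$ is an increasing union of connected finite unions of such sets. So there is a finite union $B$ of closed transversals such that $\area(\Omega_0\setminus S(B))<\eps/3$ and each component of $S(B)$ meets the cross-cuts in positive area.

Slide the curves horizontally until they have only transverse double points. Resolve each double point in the way that keeps the curves transverse to the horizontal foliation. This does not change $S(B)$, and now $B$ is a disjoint union of embedded circles. Fix $\delta$, $\eta$ and the retained pieces as in Lemma \ref{lem:reglue}. We claim that, for all but countably many small $\tau$, almost every reglued curve ends with an escaping piece in both directions.

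Let $\Lambda$ be the disjoint union of the circles of labels of all the sides. Use the coordinate $\xi=\lambda$ on the positive sides and $\xi=-\lambda$ on the negative sides. Then $\xi$ always increases to the left of a ray leaving the collar. The retained bands occupy finitely many intervals of $\Lambda$. We call the remaining intervals {\it gaps}; a circle without bands is cut at one point and counted as a gap. Almost every point of a gap is the origin of a retained escaping piece.

Following the bands defines an involution $\iota$ of the form $\xi\mapsto c-\xi$ on each band interval. Extend $\iota$ to each gap as the reflection of that gap. The map $\iota$ does not depend on $\tau$. Crossing the collar is the involution $\jmath(\xi)=\tau-\xi$, which exchanges the two sides of each $B_j$. Hence $\Pi=\jmath\circ\iota$ is an exchange of finitely many intervals, given on each of them by $\xi\mapsto\xi+\tau-c$. Its orbits describe the reglued curves until they reach a gap.

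Let $\Sigma$ be the finite set of endpoints of the band intervals and gaps. The break points of $\Pi$ lie in $\Sigma$, and those of $\Pi^{-1}$ lie in $\jmath(\Sigma)$. A periodic orbit, or an orbit segment from $\jmath(\Sigma)$ to $\Sigma$, forces $n\tau$ to lie in a fixed countable set for some $n\geq1$. Choose $\tau$ so that neither occurs.

The first return time of $\Pi$ to the union of the gaps takes finitely many values. So, up to a finite set, the union $V$ of the forward images of the gaps is a $\Pi$-invariant finite union of intervals. Almost every point of $V$ reaches a gap. Away from their break points, $\Pi$ and $\Pi^{-1}$ map the finite set $\partial\overline V$ to itself. A point of this set would thus be periodic or lie on an orbit segment from $\jmath(\Sigma)$ to $\Sigma$. Hence $\overline V$ is a union of whole circles. This is Keane's argument \cite{Keane}.

Suppose that $\Lambda'=\Lambda\setminus\overline V$ is non-empty. It contains no gaps, and $\iota(\Lambda')=\jmath(\Lambda')$ because it is $\Pi$-invariant. Then $\Lambda'\cup\jmath(\Lambda')$ contains no gaps and is invariant under both $\iota$ and $\jmath$. It consists of the sides of a union $B'$ of components of $B$. We retained a positive fraction of every type. Therefore all the original bands that start on $B'$ also end on $B'$, and the escaping pieces that start on $B'$ have measure zero. Thus $S(B')$ is a union of components of $S(B)$ in which the cross-cuts have zero area. This contradicts the choice of $B$ and proves the claim.

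The reglued curves are therefore properly embedded lines. Add to them the horizontal cross-cuts that miss $B$ and meet one of finitely many vertical segments, with the transverse measure $|dy|$. Choose the segments so that the omitted cross-cuts outside $S(B)$ have area less than $\eps/3$. The resulting family has finite measure and satisfies \eqref{eq:upper}. By (a), (T1) and Lemma \ref{lem:reglue}, its horizontal pieces cover area at least $1-\eps$. This gives \eqref{eq:lower}.
\end{proof}

\begin{thm}\label{thm:main}
Let $X\notin O_G$ and $\varphi\in A(X)$. There are non-zero $\psi_n\in A(X)$ with $L_0(\psi_n)<\infty$ and $\|\psi_n-\varphi\|\to0$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:positive}, we may assume that $\varphi$ satisfies the hypothesis of Lemma \ref{lem:novikov}. After an arbitrarily small rotation, (a) and (b) hold for $\theta=0$. Normalize so that $\|\varphi\|=1$, apply Lemma \ref{lem:twist} and Theorem \ref{thm:straight}, and let $\eps\to0$.
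\end{proof}

If $X\in O_G$, then every non-zero $\varphi\in A(X)$ has recurrent horizontal trajectories by the theorem of Marden and Strebel, and so $L_0(\varphi)=\infty$. Together with Theorem \ref{thm:main}, this proves Corollary \ref{cor:A}.

\section{Regular surfaces and surfaces of finite genus}

The cylinders of a draining differential need not be relatively compact. We show that they stay away from the part of the surface where the Green's function $g$ is small. The proof is an iteration of De Giorgi--Stampacchia type.

\begin{lem}\label{lem:green}
If $\psi$ is draining, then $u\leq Mg$ on $X$ for some constant $M$.
\end{lem}

\begin{proof}
The positive measure $\nu=-\Delta u$ is supported on $\partial W$. It has no atoms, since $u$ is bounded. Let $p\in\partial W$ with $\psi(p)\neq0$, and take a box in a natural parameter of $\psi$ centered at $p$. Almost everywhere in the box $\partial_xu=0$. So $hu$ is a concave function of $y$, with slope $\pm1$ wherever $u<1$. The point $p$ lies in the closures of both open sets $C$ and $W$. After shrinking the box and possibly changing the sign of the parameter, we get
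$$
h(1-u)=\max(y,0).
$$
The set $C$ meets the box in horizontal strips whose union is dense in the lower half. There are finitely many strips, since each has the full height of its cylinder unless it is cut off by the box. So one of them has $y=0$ as its upper edge.

Thus $h\nu$ is the length measure on a part of the boundary circles of the abstract flat cylinders that form $C$. In particular $\nu$ is finite. The trace embedding of $W^{1,2}$ into $L^4$ on these cylinders, the Poincar\'e inequality and \eqref{eq:hardy} give
\begin{equation}\label{eq:trace}
\Big(\int\zeta^4\,d\nu\Big)^{1/2}\leq c\,D(\zeta)
\end{equation}
for all locally Lipschitz $\zeta\in D_0(X)$. By approximation with test functions, $D(u,\zeta)=\int\zeta\,d\nu$ for such $\zeta$.

For $0<k\leq1$, put $g_1=\min(g,1)$, $\zeta_k=(ku-g_1)_+$ and $a(k)=\nu\{g<k\}$. The function $g_1$ is superharmonic, and $u=1$ on the support of $\nu$. Hence
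\begin{equation}\label{eq:level}
D(\zeta_k)=kD(u,\zeta_k)-D(g_1,\zeta_k)\leq k\int\zeta_k\,d\nu\leq k^2a(k).
\end{equation}
With \eqref{eq:trace} this gives $(k-k')^2a(k')^{1/2}\leq ck^2a(k)$ for $0<k'<k$.

Since $a(k)\to0$ as $k\to0$, we can fix $k$ with $a(k)\leq c^{-2}16^{-3}$. For $k_j=k(1+2^{-j})/2$ we obtain $a(k_{j+1})\leq c^216^{j+2}a(k_j)^2$. By induction $a(k_j)\leq16^{-j}a(k)$, and so $a(k/2)=0$. Now \eqref{eq:level} gives $\zeta_{k/2}=0$, which implies $u\leq2g/k$.
\end{proof}

\begin{prop}\label{prop:regular}
Let $Y$ be a regular surface, let $P\subset Y$ be finite, and let $\psi\in A(Y\setminus P)$ be draining. Then $L_\theta(\psi)<\infty$ for all but countably many $\theta$.
\end{prop}

\begin{proof}
The differential $\psi$ has at most simple poles on $P$. The function $hu$ is $1$-Lipschitz in the flat metric, so it extends continuously to $Y$. Choose $t\in(0,1)$ that is not the value of $u$ at a zero of $\psi$ or at a point of $P$. The surfaces $Y$ and $Y\setminus P$ have the same Green's function. By Lemma \ref{lem:green}, the set $Y_0=\{u\geq t\}$ is a compact subsurface of $Y$, bounded by closed horizontal trajectories in $W$.

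Let $\theta\neq0$. By Lemma \ref{lem:drain}, a $\theta$-trajectory that leaves $Y_0$ never returns to it, and its total length outside $Y_0$ is at most $2h/\sin\theta$. It remains to bound the lengths of the $\theta$-arcs in $Y_0$.

Double each of the finitely many components of $Y_0$. By reflection, $\psi$ extends to a meromorphic differential with at most simple poles on these closed surfaces. For all but countably many $\theta$, the doubles have no saddle connection and no closed trajectory of direction $\theta$. Every infinite $\theta$-ray is then dense in its double (see \cite[\S11]{Strebel}).

Suppose that $Y_0$ contains arbitrarily long arcs in such a direction. A subsequence converges to an infinite path in $Y_0$ of direction $\theta$, which passes through a singular point at most once. So $Y_0$ contains an infinite $\theta$-ray. This ray is not dense in the double, which is a contradiction.
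\end{proof}

To use Proposition \ref{prop:drain} we need a supply of recurrent differentials. Recall that the Poincar\'e series operator $\Theta:A(\mathbb{D})\to A(X)$ is bounded and onto, and that the polynomials are dense in $A(\mathbb{D})$ (see \cite{GardinerLakic}).

\begin{prop}\label{prop:generic}
If $X$ satisfies \eqref{eq:growth}, then for a residual set of $\varphi\in A(X)$ the cross-cuts have zero area in every direction.
\end{prop}

\begin{proof}
Let $N_n(\varphi)$ be the infimum of the conformally invariant integral $\int_X|\nabla\chi|\,|\varphi|^{1/2}$ over the compactly supported Lipschitz functions $\chi$ equal to $1$ on $X(n)$. It is upper semicontinuous in $\varphi$. So the set where all $N_n$ vanish is a $G_\delta$.

Let $\varphi=\Theta q$ for a polynomial $q$, where $0\in\mathbb{D}$ covers the center of the balls. Then
$$
\int_{X\setminus X(R)}|\varphi|\leq\int_{\tanh(R/2)\leq|z|<1}|q|\leq ce^{-R}.
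$$
Let $\chi$ decrease linearly with the distance from $1$ on $X(R)$ to $0$ off $X(R+1)$. For $R\geq n$, the Cauchy--Schwarz inequality gives $N_n(\varphi)^2\leq ce^{-R}\area X(R+1)$. By \eqref{eq:growth}, $N_n(\varphi)=0$. Hence the above $G_\delta$ is dense.

Now let $\varphi\neq0$ with all $N_n(\varphi)=0$. Fix a direction, a compact transverse segment in some $X(n)$, and one side of this segment. The rays that start on this side, never return to the segment, and leave every compact set are disjoint. Along each of them $\chi$ falls from $1$ to $0$. So their transverse measure is at most $N_n(\varphi)=0$. Every cross-cut contains such a ray for one of countably many segments. Therefore the cross-cuts have zero area.
\end{proof}

\begin{thm}\label{thm:countable}
Let $X\notin O_G$ have finite genus, or let $X$ be regular and satisfy \eqref{eq:growth}. Then the differentials with $L_\theta<\infty$ for all but countably many $\theta$ are dense in $A(X)$.
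\end{thm}

\begin{proof}
In the second case, combine Propositions \ref{prop:generic}, \ref{prop:drain} and \ref{prop:regular}.

In the first case $X=S\setminus E_0$, where $S$ is a closed surface and $E_0$ is a compact set of positive capacity. Inside a coordinate disk, $E_0$ has a compact subset of positive capacity and zero length. Indeed, a compact set of positive length has a compact subset of positive and finite $\frac12$-dimensional Hausdorff measure \cite[Chapter 8]{Mattila}. By Ancona's theorem \cite{Ancona}, every compact plane set of positive capacity contains a compact set of positive capacity that is regular for the Dirichlet problem. We obtain a compact set $E\subset E_0$ of zero length such that $Y=S\setminus E$ is a regular surface.

By Bers' approximation theorem \cite{Bers}, the meromorphic quadratic differentials on $S$ whose poles are simple and lie in $E_0$ are dense in $A(X)$. The theorem is usually stated for open subsets of the plane. To get this form, apply it to the preimage of $X$ in the universal cover of $S$ minus three points of $E_0$, and take Poincar\'e series.

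Let $\varphi\neq0$ be such a differential, and let $P$ be the set of its poles in $Y$. Almost every horizontal trajectory of $\varphi$ on $S$ is recurrent. Almost every one misses $E$, because $E$ has zero length. So Propositions \ref{prop:drain} and \ref{prop:regular} apply to $\varphi$ on $Y\setminus P\supset X$. Restriction to $X$ increases neither the norms nor the numbers $L_\theta$, and the theorem follows.
\end{proof}

\section{A Cantor tree surface}

Let $X_C$ be the planar surface obtained by gluing geodesic pairs of pants along a trivalent tree, as in \cite[\S8]{Saric}. It is exhausted by compact subsurfaces $X_n$ with $2^{n+1}$ boundary geodesics, and we give each of these the length
$$
\ell_n=(n+1)^3/2^{n+1}.
$$
By \cite[Theorem 8.3]{Saric}, $X_C\notin O_G$. The standard collars of these geodesics are disjoint. For large $n$ they have hyperbolic width at least $c_0n$ and modulus $M_n\geq c_0/\ell_n$, where $c_0>0$.

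\begin{thm}\label{thm:cantor}
For a residual set of $\varphi\in A(X_C)$, the cross-cuts have zero area in every direction. If the cross-cuts of $\varphi\in A(X_C)$ have positive area in some direction, then for every large $n$ the collar of some component of $\partial X_n$ contains a closed trajectory of $\varphi$, in some direction.
\end{thm}

\begin{proof}
The distance from a fixed point to $\partial X_n$ grows at least quadratically in $n$, while the hyperbolic area of $X_n$ is $O(2^n)$. So \eqref{eq:growth} holds, and Proposition \ref{prop:generic} gives the first claim.

Let $\|\varphi\|=1$ and let $n$ be large. Write a collar as $\{|\operatorname{Im}z|<M_n/2\}/\mathbb{Z}$, and on it write $\varphi=F\,dz^2$ with $F=\sum_ka_ke^{2\pi ikz}$. Integrating the formula for $a_k$ over a strip of height one at the appropriate end of the collar gives $|a_k|\leq e^{-2\pi|k|(M_n/2-1)}$. Hence, for an absolute constant $c$,
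$$
|F-a_0|\leq ce^{-\pi M_n}\qquad\text{on }|\operatorname{Im}z|\leq1 .
$$

Suppose that $|a_0|\geq100ce^{-\pi M_n}$. Then $\sqrt{F/a_0}$ has a periodic branch within $1/100$ of $1$ on this strip. Let $G$ be its primitive with $G(0)=0$, divided by its period. Then $G$ is univalent on the strip, $G(z+1)=G(z)+1$, and $|G(z)-z|<1/10$. The curve $G^{-1}(\mathbb{R})$ projects to a closed trajectory in the collar.

So if a collar contains no closed trajectory, its core has $\varphi$-length $O(e^{-\pi M_n/2})$. Suppose this holds for all components of $\partial X_n$, for infinitely many $n$. Along these $n$, the $\varphi$-length of $\partial X_n$ is $O(2^ne^{-\pi M_n/2})$, which tends to zero. The disjoint escaping rays considered in the proof of Proposition \ref{prop:generic} all cross $\partial X_n$ when $n$ is large. They therefore have transverse measure zero, and the cross-cuts have zero area in every direction.
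\end{proof}

Every closed trajectory lies in a cylinder of positive area. Thus no differential on $X_C$ has almost every trajectory a cross-cut in every direction, and the one exceptional direction in Theorem \ref{thm:one} cannot be removed.

\end{document}
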